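\documentclass[12pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{property}{Property}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Fs}{\overline{F}^s}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}

\parskip \smallskipamount

\title{A short proof of the asymptotics for the maximum\\
of a heavy-tailed modulated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}\noindent
  We give a short proof of the Foss--Zachary asymptotics for the
  maximum of a modulated random walk with heavy-tailed increments.  One
  argument covers all three of their sets of hypotheses.  It consists
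  of a single stopping-time inequality, applied to a walk which pays
  for each regeneration cycle in advance.  Veraverbeke's Theorem is not
  used, and is obtained as a special case.
\end{abstract}

\section{Introduction}

Consider a random walk $S_n=\xi_1+\dots+\xi_n$ whose increments are
i.i.d.\ with mean $-a<0$ and have a subexponential integrated tail.
By Veraverbeke's Theorem \cite{Ver},
\begin{equation}\label{ver}
  \Pb(\sup_n S_n>y)\sim\frac1a\int_y^\infty\Pb(\xi_1>t)\,dt
  \qquad\text{as $y\to\infty$}.
\end{equation}

Our subject is the extension of \eqref{ver} to walks in which the law
of $\xi_n$ is selected by the state $X_n$ of a background process.
Finite Markov chains $X$ were treated in \cite{Ar} and \cite{AS}.
Foss and Zachary \cite{FZ} allowed a general state space.  They proved
their main formula, \eqref{main} below, under three alternative sets of
hypotheses (their Theorems~2--4).  Each case has its own comparison
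with an i.i.d.\ walk, to which the one-big-jump form of \eqref{ver} is
applied.

The simplest earlier treatment that we know is that of Foss,
Konstantopoulos and Zachary \cite{FKZ}, for regenerative $X$.  Their
upper bound has three stages.  First, a uniform estimate of the right
order is found by splitting each increment into two parts, showing that
the two resulting maxima are independent, and bounding one by
\eqref{ver} and the other by an exponential supermartingale.  Next, the
exact constant is found when the conditional drifts are uniformly
negative.  Finally, the general case is reduced to that one.

The proof given here needs no splitting of the increments, no
supermartingale and no form of \eqref{ver}.  Nor does it use the
geometric sums and Kesten's bound on which the usual proofs of
\eqref{ver} rest.  There are two ideas.  One is that the inequality
which gives the exact constant also gives the uniform estimate, by
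induction on the time horizon, and that it does not require independent
increments.  The other is to raise the walk by $b\tau$ at the start of
a cycle of length $\tau$, and to take this amount back at rate $b$
during the cycle.  The new walk lies above the old one and has the same
long-run drift.  For suitable $b$ it also drifts downwards within every
cycle, so the inequality applies to it directly.

Several ingredients are borrowed.  Stopping at the first crossing of a
sloping line is due to Zachary \cite{Z}, and combining this with a
uniform estimate for the rest of the path is the method of
\cite[Lemma~2.3]{FKZ}.  Our induction is modelled on the standard proof
of Kesten's bound \cite[Lemma~1.3.5]{EKM}.  The lower bound, and the
passage from $\cX$ to a subset $B$, follow \cite{FZ}, where $b\tau$
also appears, in Lemma~3, as a bound for the growth of an auxiliary walk
over a cycle.  For i.i.d.\ increments, and under a stronger tail
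condition, Denisov and Wachtel \cite{DW} avoid geometric sums by a
martingale method.

Section~\ref{sec:results} contains the statements, and
Section~\ref{sec:properties} two routine facts about tails.  The
theorems are proved in Section~\ref{sec:proofs}, where the central step
is Lemma~\ref{key}.

\section{The main results}
\label{sec:results}

Let $X=\{X_n\}_{n\ge1}$ be a random sequence in a measurable space
$(\cX,\cB)$.  Let $F_x$, $x\in\cX$, be distribution functions on $\R$
with finite means, depending measurably on $x$.  Given $X$, the
increments $\xi_1,\xi_2,\ldots$ are independent and $\xi_n$ has
distribution $F_{X_n}$.  Put $S_0=0$ and
\[
  S_n=\sum_{i=1}^n\xi_i,\qquad M=\sup_{n\ge0}S_n,\qquad
  \mu(y)=\min\{n\ge1:S_n>y\}.
\]

A bar denotes the tail of a distribution function.  Fix a distribution
function $F$ on $\R_+$ with finite mean, and define $F^s$ on $\R_+$ by
$\Fs(y)=\min(1,\int_y^\infty\Fb(t)\,dt)$.  We suppose that this tail is
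everywhere positive.  Then $F^s$ is \emph{long-tailed} if
$\Fs(y+z)\sim\Fs(y)$ for each fixed $z$, and \emph{subexponential} if
$\Pb(U_1+U_2>y)\sim2\Fs(y)$ for independent $U_1,U_2$ with distribution
$F^s$.  (Unless otherwise stated, limits are taken as $y\to\infty$.)
Subexponential distributions are long-tailed \cite[Lemma~1.3.5]{EKM}.

Our standing assumption is that, for some constant $L$, some measurable
function $c:\cX\to\R_+$ and every $x\in\cX$,
\begin{equation}\label{tails}
  \Fb_x(y)\le L\Fb(y)\quad\text{for all $y\ge0$},\qquad
  \frac{1}{\Fs(y)}\int_y^\infty\Fb_x(t)\,dt\to c(x).
\end{equation}
The second relation follows from the assumption
$\Fb_x(y)/\Fb(y)\to c(x)$ made in \cite{FZ}.  We also use two conditions
from that paper.
\begin{itemize}
\item[(C1)] For some integer $d\ge1$, the average of the laws of
  $X_{n+1},\dots,X_{n+d}$ converges in total variation, as
  $n\to\infty$, to a probability measure $\pi$.
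\item[(C2)] For some $a>0$, we have $S_n/n\to-a$ a.s.\ as $n\to\infty$.
\end{itemize}
Write $C(B)=\int_Bc(x)\,\pi(dx)$ and $C=C(\cX)$.

The process $X$ is \emph{regenerative} if there are random integers
$0\le T_0<T_1<\cdots$ which cut it into independent cycles, on the time
intervals $(0,T_0],(T_0,T_1],\ldots$, all but the initial one having the
same law.  The cycle lengths are $\tau_0=T_0$ and
$\tau_k=T_k-T_{k-1}$, and we write $\tau=\tau_1$.  In this case
conditioning on $X$ is understood to include conditioning on the $T_k$;
this convention does not affect the joint law of $X$ and the walk.

\begin{thm}\label{thlower}
  If (C1) and (C2) hold and $F^s$ is long-tailed, then, for every
  $B\in\cB$,
  \[
    \liminf_{y\to\infty}\frac{\Pb(M>y,\,X_{\mu(y)}\in B)}{\Fs(y)}
    \ge\frac{C(B)}{a}.
  \]
\end{thm}

\begin{thm}\label{thmain}
  Let (C1) and (C2) hold and let $F^s$ be subexponential.  Let $G$ be a
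  distribution function with finite mean $m(G)$ such that
  $\Fb_x(y)\le\overline G(y)$ for all $x\in\cX$ and $y\in\R$.  Suppose
  that either
  \begin{itemize}\itemsep 0pt
  \item[(a)] $m(G)<0$; or
  \item[(b)] $X$ is regenerative, $\E\tau<\infty$ and, for some
    $b>\max(0,m(G))$,
    \begin{equation}\label{cycles}
      \Pb(b\tau_0>y)=o(\Fs(y)),\qquad \Pb(b\tau>y)=o(\Fb(y)).
    \end{equation}
  \end{itemize}
  Then, for every $B\in\cB$,
  \begin{equation}\label{main}
    \lim_{y\to\infty}\frac{\Pb(M>y,\,X_{\mu(y)}\in B)}{\Fs(y)}
    =\frac{C(B)}{a}.
  \end{equation}
\end{thm}

\begin{rem}
  Theorem~\ref{thlower} is Theorem~1 of \cite{FZ}, and
  Theorem~\ref{thmain} contains Theorems~2, 3 and 4 of that paper.
  Their Theorem~2 is case (a).  In the other two, $X$ is regenerative
  with $\E\tau<\infty$, and the increment is integrable with mean $-a$
  when the state has the law
  $\pi(B)=\E\,\#\{n\in(T_0,T_1]:X_n\in B\}/\E\tau$.  Then (C1), with
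  $d$ the period of $\tau$, is the renewal theorem for regenerative
  sequences, and (C2) is the strong law of large numbers (SLLN) applied
  to sums over cycles.  It remains to choose $G$.

  Their Theorem~3 assumes \eqref{cycles} for all $b>0$.  Here take $G$
  on $\R_+$ with $\overline G=\min(1,L\Fb)$.  Their Theorem~4 assumes,
  among other things, that $\Fb_x(y)\le\Pb(\zeta-b^x>y)$ with
  $b^x\ge0$, and that \eqref{cycles} holds for some $b>\E\zeta$.  Here
  take $G$ to be the law of $\zeta$; case (a) applies if $\E\zeta<0$,
  and case (b) otherwise.
\end{rem}

\begin{rem}
  The application to the recursion $W_n=\max(0,W_{n-1}+\xi_n)$ in
  \cite[Theorem~5]{FZ} is deduced there from \eqref{main} by time
  reversal.  That deduction is unchanged and we do not repeat it.
\end{rem}

\section{Useful Properties}
\label{sec:properties}

Both facts below are essentially known; compare \cite[Lemma~2.1]{FKZ}
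and \cite[Chapter~3]{book}.  We include their proofs.

\begin{property}\label{psum}
  Let $F^s$ be long-tailed and let $u>0$.  Then
  \begin{equation}\label{sum1}
    \Fb(y)=o(\Fs(y)),\qquad \sum_{n\ge0}\Fb(y+nu)\sim\frac{\Fs(y)}{u}.
  \end{equation}
  If (C1) holds, then also, for every $B\in\cB$,
  \begin{equation}\label{sum2}
    \frac1{\Fs(y)}\sum_{n\ge1}\Pb(X_n\in B,\,\xi_n>y+nu)\to\frac{C(B)}{u}.
  \end{equation}
\end{property}

\begin{proof}
  For large $y$ we have $\Fb(y)\le\Fs(y-1)-\Fs(y)$, and
  \[
    \int_y^\infty\Fb(t)\,dt\le u\sum_{n\ge0}\Fb(y+nu)
    \le\int_{y-u}^\infty\Fb(t)\,dt.
  \]
  This gives \eqref{sum1}.  Next let $\pi_k$ be the average of the laws
  of $X_{kd+1},\dots,X_{kd+d}$.  The sum in \eqref{sum2} lies between
  $\Sigma(y+du)$ and $\Sigma(y)$, where
  \[
    \Sigma(y)=d\sum_{k\ge0}\int_B\Fb_x(y+kdu)\,\pi_k(dx).
  \]
  Replacing each $\pi_k$ by $\pi$ changes $\Sigma(y)$ by at most
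  $dL\sum_k\|\pi_k-\pi\|\Fb(y+kdu)$, which is $o(\Fs(y))$ by (C1) and
  \eqref{sum1}.  By \eqref{tails} and the same comparison with
  integrals, $d\sum_k\Fb_x(y+kdu)/\Fs(y)$ tends to $c(x)/u$, and is
  bounded uniformly in $x$.  Integrating over $B$ with respect to $\pi$
  gives \eqref{sum2}.
\end{proof}

\begin{property}\label{pconv}
  Let $F^s$ be subexponential.  There are functions $r=r(y)\in[0,y/2]$
  and $\delta(y)\to0$, depending only on $F$, such that
  $\Fs(y-r)\le(1+\delta(y))\Fs(y)$ and the following holds.  If $Y$
  takes values in $[-\infty,\infty)$ and $\Pb(Y>t)\le A\Fs(t)$ for all
  $t\ge0$, then
  \[
    \E\bigl[\Fs(y-Y);\,-\infty<Y\le y-r\bigr]
    \le\bigl(\Pb(Y>-\infty)+(1+A)\delta(y)\bigr)\Fs(y),\qquad y\ge0.
  \]
\end{property}

\begin{proof}
  As $F^s$ is long-tailed, we can let $r\to\infty$ so slowly that
  $\Fs(y-r)\sim\Fs(y)$.  Take $U_1,U_2$ with distribution $F^s$,
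  independent of each other and of $Y$.  The event $\{U_1+U_2>y\}$
  contains the disjoint events $\{U_1>y,\,U_2\le r\}$ and
  $\{U_2>y,\,U_1\le r\}$, each of probability $(1+o(1))\Fs(y)$.  Hence,
  by subexponentiality,
  \[
    J(y):=\Pb(U_1+U_2>y,\,U_1>r,\,U_2>r)=o(\Fs(y)).
  \]
  The range $Y\le r$ contributes at most $\Pb(Y>-\infty)\Fs(y-r)$ to
  the expectation.  The remaining range contributes
  \[
    \Pb(Y+U_2>y,\,r<Y\le y-r)\le\Pb\bigl(U_2>r,\,Y>\max(r,y-U_2)\bigr)
    \le AJ(y),
  \]
  where the last step follows by conditioning on $U_2$.  Take
  $\delta(y)$ to be the larger of $\Fs(y-r)/\Fs(y)-1$ and
  $J(y)/\Fs(y)$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thlower}]
  Fix $u>a$ and $\varepsilon>0$.  By (C2) there is an $R>0$ such that
  each of the events
  $D_n=\{-R-iu\le S_i\le R\text{ for all }0\le i<n\}$ has probability
  at least $1-\varepsilon$.  For $y\ge R$, we have $\mu(y)=n$ on
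  $D_n\cap\{\xi_n>y+R+nu\}$.  Given $X$ and the earlier increments, the
  tail of $\xi_n$ is at most $L\Fb$.  Therefore
  \begin{align*}
    \Pb(M>y,\,X_{\mu(y)}\in B)
    &\ge\sum_{n\ge1}\Pb(D_n,\,X_n\in B,\,\xi_n>y+R+nu)\\
    &\ge\sum_{n\ge1}\bigl[\Pb(X_n\in B,\,\xi_n>y+R+nu)
      -\varepsilon L\Fb(y+R+nu)\bigr].
  \end{align*}
  By Property~\ref{psum}, the last sum divided by $\Fs(y)$ tends to
  $(C(B)-\varepsilon L)/u$.  Let $\varepsilon\downarrow0$ and
  $u\downarrow a$.
\end{proof}

The upper bound comes from the following lemma.  It concerns an
arbitrary real random sequence $Z_j=\Delta_1+\dots+\Delta_j$, with
$Z_0=0$.  We write $\Pb_j$ and $\E_j$ for regular conditional
probability and expectation given
$\cF_j=\sigma(\Delta_1,\dots,\Delta_j)$, so that $\Pb_0=\Pb$.

\begin{lem}\label{key}
  Let $F^s$ be subexponential.  Suppose that there are positive
  constants $L_1,R_1,g$ such that, for every $j\ge1$, a.s.,
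  \begin{gather}
    \Pb_j(\Delta_{j+1}>y)\le L_1\Fb(y)\quad\text{for all $y\ge0$},
    \label{jump}\\
    \Pb_j\Bigl(\sup_{k\ge0}(Z_{j+k}-Z_j+kg)>R_1\Bigr)\le\frac12.
    \label{drift}
  \end{gather}
  If $u>0$ is such that $\sup_j(Z_j+ju)<\infty$ a.s., then
  \[
    \limsup_{y\to\infty}\frac{\Pb(\sup_jZ_j>y)}{\Fs(y)}\le
    \lambda:=\limsup_{y\to\infty}\frac1{\Fs(y)}
    \sum_{j\ge1}\Pb(\Delta_j>y+ju).
  \]
\end{lem}

\begin{proof}
  \emph{The basic inequality.}  For $0\le N\le\infty$ put
  $M_j^N=\sup_{0\le k\le N}(Z_{j+k}-Z_j)$.  Given $j\ge0$ and $R,v>0$,
  define
  \[
    \sigma=\min\{k\ge1:Z_{j+k}-Z_j>R-kv\},\qquad Y=Z_{j+\sigma}-Z_j,
  \]
  with $Y=-\infty$ if $\sigma=\infty$.  On $\{\sigma=k\}$ we have
  $Z_{j+k-1}-Z_j\le R-(k-1)v$, so
  \begin{equation}\label{Ytail}
    \Pb_j(Y>y)\le\sum_{k\ge1}\Pb_j\bigl(\Delta_{j+k}>y-R+(k-1)v\bigr).
  \end{equation}
  Suppose that $\Pb_j(Y>t)\le A\Fs(t)$ for all $t\ge0$ and that, for
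  some $N$ and $K$, a.s.,
  \begin{equation}\label{ind}
    \Pb_i(M_i^N>t)\le K\Fs(t)\qquad\text{for all $i\ge1$ and $t\ge0$}.
  \end{equation}
  Let $y\ge R$.  If $M_j^{N+1}>y$, then $\sigma<\infty$ and
  $Y+M_{j+\sigma}^N>y$.  Conditioning on $\cF_{j+k}$ on each event
  $\{\sigma=k\}$, and then using Property~\ref{pconv}, we get
  \begin{align}
    \Pb_j(M_j^{N+1}>y)
    &\le\Pb_j(Y>y-r)+K\,\E_j\bigl[\Fs(y-Y);\,-\infty<Y\le y-r\bigr]
    \nonumber\\
    &\le\Pb_j(Y>y-r)
      +K\bigl(\Pb_j(\sigma<\infty)+(1+A)\delta(y)\bigr)\Fs(y).
    \label{basic}
  \end{align}

  \emph{The order of magnitude.}  Take $j\ge1$, $R=R_1$ and $v=g$.  By
  \eqref{Ytail}, \eqref{jump} and \eqref{sum1}, there is a constant
  $A$, the same for all $j$, such that $\Pb_j(Y>t)\le A\Fs(t)$ for
  $t\ge R_1$.  Taking $A\ge1/\Fs(R_1)$ extends this to all $t\ge0$.
  Also $\Pb_j(\sigma<\infty)\le1/2$ by \eqref{drift}.  Choose
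  $y_0\ge R_1$ such that $(1+A)\delta(y)\le1/4$ for $y\ge y_0$, and put
  $K=\max(8A,1/\Fs(y_0))$.  If \eqref{ind} holds for some finite $N$,
  then \eqref{basic} gives
  \[
    \Pb_j(M_j^{N+1}>y)\le\bigl(2A+\tfrac34K\bigr)\Fs(y)\le K\Fs(y)
    \qquad\text{for $y\ge y_0$},
  \]
  while $K\Fs(y)\ge1$ for $y<y_0$.  So \eqref{ind} holds for $N+1$.
  It is trivial for $N=0$.  Hence it holds for all finite $N$ and, by
  monotone convergence, for $N=\infty$.

  \emph{The constant.}  We may assume that $\lambda<\infty$.  Keep the
  same $K$, and take $j=0$, $v=u$ and any $R>0$.  Since $F^s$ is
  long-tailed, \eqref{Ytail} gives $\Pb(Y>y)\le(\lambda+o(1))\Fs(y)$.
  In particular a suitable constant $A$ again exists, and
  \eqref{basic} with $N=\infty$ yields
  \[
    \limsup_{y\to\infty}\frac{\Pb(\sup_jZ_j>y)}{\Fs(y)}
    \le\lambda+K\,\Pb\Bigl(\sup_j(Z_j+ju)>R\Bigr).
  \]
  Let $R\to\infty$.
\end{proof}

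\begin{proof}[Proof of Theorem~\ref{thmain}]
  \emph{Paying in advance.}  In case (b), for $n\ge1$, let
  $\rho(n)=\min\{T_k:T_k\ge n\}$ be the end of the cycle containing
  $n$.  Put $Z_0=0$ and
  \[
    Z_{2n-1}=S_{n-1}+b(\rho(n)-n),\qquad Z_{2n}=S_n+b(\rho(n)-n).
  \]
  In case (a) put $b=0$, $Z_{2n-1}=S_{n-1}$ and $Z_{2n}=S_n$.  In both
  cases $b>m(G)$ and
  \begin{equation}\label{Zlln}
    M\le\sup_jZ_j,\qquad Z_j/j\to-a/2\quad\text{a.s.\ as $j\to\infty$}.
  \end{equation}
  The limit follows from (C2) and, in case (b), from
  $T_k/T_{k-1}\to1$ a.s.

  The even increments of $Z$ are $\Delta_{2n}=\xi_n$.  In case (a) the
  odd increments vanish.  In case (b),
  $\Delta_1\le b\max(\tau_0,\tau_1)$ and, for $n\ge1$,
  \[
    \Delta_{2n+1}=
    \begin{cases}
      -b&\text{if $\rho(n)>n$},\\
      b\tau'-b&\text{if $\rho(n)=n$},
    \end{cases}
  \]
  where $\tau'$ is the length of the first cycle after time $\rho(n)$.
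  Regard the increments $\xi_i$ made during a cycle as part of that
  cycle.  The cycles are still independent, and identically distributed
  apart from the initial one, and the index of the cycle containing $n$
  is a stopping time for them.  Consequently:
  \begin{itemize}
  \item[($*$)] the sequence of cycles after time $\rho(n)$ is
    independent of $\cF_{2n}$ and has the same law as the sequence of
    cycles after time $T_0$.
  \end{itemize}

  \emph{Condition \eqref{jump}.}  The $\sigma$-algebra $\cF_j$ is
  contained in that generated by $X$ and $\xi_1,\dots,\xi_\ell$, where
  $\ell=\lfloor j/2\rfloor$.  For odd $j$, condition \eqref{jump}
  therefore follows from \eqref{tails}.  For even $j\ge2$ it is trivial
  in case (a).  In case (b) it follows from \eqref{cycles} and the
  positivity of $\Fb$, because ($*$) gives
  $\Pb_j(\Delta_{j+1}>y)\le\Pb(b\tau>y)$.

  \emph{Condition \eqref{drift}.}  Choose $g>0$ with
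  $2g<\min(a,b-m(G))$.  Fix $j\ge1$, put $n=\lceil j/2\rceil$ and
  $\ell=\lfloor j/2\rfloor$, and define
  \[
    Q=\sup_{m\ge0}\sum_{i=\ell+1}^{\ell+m}(\xi_i-b+2g),\qquad
    Q'=\sup_{k\ge0}\bigl(Z_{2\rho(n)+k}-Z_{2\rho(n)}+kg\bigr),
  \]
  with $Q'=0$ in case (a).  From time $j$ until time $2\rho(n)$ (for
  ever, in case (a)), the increments of $Z$ are
  $\xi_{\ell+1},\xi_{\ell+2},\ldots$ alternating with $-b$.  At each
  stage the numbers of increments of the two kinds differ by at most
  one, so
  \[
    \sup_{k\ge0}(Z_{j+k}-Z_j+kg)\le b+g+Q+Q'.
  \]
  Given $X$ and $\xi_1,\dots,\xi_\ell$, the later $\xi_i$ are
  independent with tails at most $\overline G$.  So, given $\cF_j$, the
  variable $Q$ is stochastically smaller than the same supremum formed
  from i.i.d.\ variables with distribution $G$.  That supremum is a.s.\
  finite by the SLLN, since $m(G)-b+2g<0$.  In case (b), by ($*$), $Q'$
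  is independent of $\cF_j$ and is distributed as
  $\sup_k(Z_{2T_0+k}-Z_{2T_0}+kg)$, which is a.s.\ finite by
  \eqref{Zlln}.  Hence there is a constant $q>0$, not depending on $j$,
  such that $\Pb_j(Q>q)\le1/4$ and $\Pb_j(Q'>q)\le1/4$.  This gives
  \eqref{drift} with $R_1=b+g+2q$.

  \emph{Conclusion.}  By \eqref{Zlln}, Lemma~\ref{key} applies with any
  $u\in(0,a/2)$.  By \eqref{sum2}, the even increments contribute
  $C/(2u)$ to $\lambda$.  The odd increments contribute nothing: in
  case (b) their terms sum to at most
  \[
    \Pb(b\tau_0>y)+\sum_{n\ge0}\Pb(b\tau>y+2nu)=o(\Fs(y)),
  \]
  by \eqref{cycles} and \eqref{sum1}.  Letting $u\uparrow a/2$, we
  obtain $\limsup\Pb(M>y)/\Fs(y)\le C/a$.  Subtracting the lower bound
  of Theorem~\ref{thlower} for the set $\cX\setminus B$ gives
  \[
    \limsup_{y\to\infty}\frac{\Pb(M>y,\,X_{\mu(y)}\in B)}{\Fs(y)}
    \le\frac{C-C(\cX\setminus B)}{a}=\frac{C(B)}{a}.
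  \]
  Together with Theorem~\ref{thlower} for the set $B$, this proves
  \eqref{main}.
\end{proof}

\begin{rem}
  The same proof works under the weaker drift condition of
  \cite[Theorem~2.2]{FKZ}, in which $m(G)$ is replaced by
  $\kappa=\lim_{\beta\to\infty}\sup_x\int\max(z,-\beta)\,F_x(dz)$.
  Indeed, $G$ served only to show that $Q$ is bounded in probability,
  uniformly in $\ell$ and in the path of $X$.  If $b>\kappa$, choose
  $g\in(0,a/2)$ and $\beta,t>0$ such that all these integrals are at
  most $b-4g$ and $L\int_t^\infty\Fb(z)\,dz<g$.  With
  $\xi_i'=\min(t,\max(\xi_i,-\beta))$ we have
  \[
    \xi_i-b+2g\le(\xi_i'-b+3g)+\bigl((\xi_i-t)^+-g\bigr).
  \]
  Given $X$, the terms of the second kind are stochastically dominated
  by a single law with negative mean, and are treated as before.  Those
  of the first kind are independent, with means at most $-g$ and values
  in an interval of length $t+\beta$.  By Hoeffding's inequality
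  \cite{H}, the probability that their partial sums ever exceed $q$ is
  at most $\sum_{m\ge1}\exp\{-2(q+mg)^2/(m(t+\beta)^2)\}$, which tends
  to $0$ as $q\to\infty$.
\end{rem}

\end{document}
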